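\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\urtq}{\mathsf{URTQ}}
\newcommand{\trtq}{\mathsf{2RTQ}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tin}{\mathsf{in}}
\newcommand{\tout}{\mathsf{out}}

\title{No Dichotomy for Two-Way Regular Trail Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under trail semantics, a regular path query asks for a walk that repeats no edge and whose labels spell a word of a regular language. For queries that only follow edges forward, Martens, Niewerth, and Popp showed that the data complexity is always in $\mathrm{AC}^0$, NL-complete, or NP-complete. They asked for the corresponding trichotomy for two-way queries, which may also follow edges backward. We prove that none exists unless $\Ptime=\NP$. If $\Ptime\neq\NP$, then some fixed two-way query is neither in P nor NP-hard, and two-way queries fall into infinitely many polynomial-time degrees. Both statements already hold for ordinary queries on undirected graphs. The proof constructs regular languages in which a Turing machine controls the treewidth of the constraint problems that the query can express.
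\end{abstract}

\section{Introduction}

Graph query languages let users describe walks by regular expressions. Since a graph can have infinitely many matching walks, Cypher only admits \emph{trails}, that is, walks that use no edge twice~\cite{Cypher}. GQL and SQL/PGQ offer the same restriction~\cite{GQL}. All three languages can traverse an edge against its direction or ignore its direction altogether. The queries that arise in these languages therefore include \emph{two-way} regular path queries (2RPQs) under trail semantics.

The one-way case is completely understood. Martens, Niewerth, and Popp~\cite{MNP23} proved that, for every fixed regular language, deciding whether a directed graph has a matching trail between two given nodes is in $\mathrm{AC}^0$, NL-complete, or NP-complete. The open question with which their article ends is the trichotomy for 2RPQs. Martens and Popp~\cite{MP22} took up the special case of undirected graphs and left its classification open as well.

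We show that the requested classification does not exist. Write $\urtq(L)$ for the trail problem of a language $L$ on undirected graphs.

\begin{thm}\label{thm:main}
Assume $\Ptime\neq\NP$, and let $X_1,\dots,X_r$ be decidable problems outside $\Ptime$. Then there is a regular language $L$ such that $\urtq(L)\notin\Ptime$ and no $X_i$ is polynomial-time Turing reducible to $\urtq(L)$.
\end{thm}

\begin{cor}\label{cor:main}
Assume $\Ptime\ne\NP$. Then some regular trail query on undirected graphs is neither in $\Ptime$ nor NP-hard, and infinitely many such queries are pairwise inequivalent under polynomial-time Turing reductions. The same holds for 2RPQs under trail semantics on directed graphs.
\end{cor}

So no finite list of complexity degrees covers these queries, however complicated or non-effective the criterion for membership in each case is allowed to be.

To prove this, we associate a regular language $L_M$ with every Turing machine $M$ whose states are marked \emph{open} or \emph{closed}. If $M$ eventually stays open, then $\urtq(L_M)$ is NP-complete. If $M$ eventually stays closed, then $\urtq(L_M)$ is in P, no matter how long $M$ was open before. A machine that knows its own language can use this switch to diagonalize.

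The language has \emph{main words} and \emph{errors}. A trail that spells a main word passes through a sequence of \emph{windows} and chooses an option in each of them. Windows can compete for edges, so the choices must solve a constraint problem. Trails that spell errors can be detected in polynomial time, and they make the answer yes. We prove that in a graph without such trails, two windows that compete for one edge compete along their whole length. Each window spells a \emph{name}, and the names of competing windows must then be consecutive in the run of a finite transducer. We also prove that the constraint graph is essentially planar, with one layer for each step of this run. The machine $M$ decides whether runs on names of length $N$ can last $N-1$ steps or only $O(\log N)$ steps.

\smallskip\noindent\textbf{Related Work.}
The study of fixed regular path queries without repetitions goes back to Mendelzon and Wood~\cite{MW95}. Bagan, Bonifati, and Groz~\cite{BBG20} proved a trichotomy for simple paths in directed graphs, on which the one for trails~\cite{MNP23} is modeled. The work closest to ours is that of Martens and Popp~\cite{MP22}. They identify tractable and intractable classes of languages on undirected graphs, using graph minors and group-labeled graphs. Like them, we use the undirected disjoint paths algorithm to evaluate some of our patterns.

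Both~\cite{MNP23} and~\cite{MP22} point to one obstacle to a classification: the problem of Arkin, Papadimitriou, and Yannakakis~\cite{APY91} on undirected paths of prescribed length modulo an integer. Liu and Yoo~\cite{LY25} have since solved that problem in polynomial time, and Huynh~\cite{Huy26} gives a polynomial-time algorithm for oriented abelian group labels. Theorem~\ref{thm:main} shows that no further progress of this kind can complete a dichotomy.

Our last step is Ladner's delayed diagonalization~\cite{Lad75}. Non-dichotomy theorems are known for monotone monadic SNP with inequality~\cite{FV98}, for infinite-domain constraint satisfaction~\cite{BG08}, and for ontology-mediated queries~\cite{LW12}. We borrow from this line of work the idea of making an input trivial if it has a local defect. We also use the known fact that crossing-free drawings on few layers have small pathwidth~\cite{FLW03,BDDEW19}.

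\smallskip\noindent\textbf{Gadgets versus Dichotomies.}
There is a good reason to expect a dichotomy for trails. A matching trail is a yes-instance by itself, so a query can never demand that the surrounding graph has a particular shape. Moreover, one finite gadget usually suffices for NP-hardness, because it can be copied at will. Our languages do have such gadgets, even if $M$ is only open for a finite time. What we have to show is that copies of gadgets with short names cannot be assembled into a hard instance. An additional difficulty is that a defect is only visible to the query if it lies on a trail between the two input nodes.

\smallskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lang} defines $L_M$. Section~\ref{sec:switch} determines its complexity in the two extreme cases. Most of the work is in Section~\ref{sec:structure}, which describes the graphs without errors. Section~\ref{sec:diag} derives Theorem~\ref{thm:main}, and Section~\ref{sec:concl} concludes.

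\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. A \emph{graph} is a finite undirected multigraph whose edges carry labels from a finite alphabet $\Sigma$. A \emph{walk} may be empty and may repeat nodes and edges. A \emph{trail} repeats no edge, and a \emph{path} repeats no node. A walk \emph{spells} the sequence of its labels. For a regular language $L\subseteq\Sigma^*$ we consider the following problem.

\begin{center}
\fbox{\parbox{0.75\linewidth}{\centerline{$\urtq(L)$}
\begin{tabular}{ll}
Given: & A graph $G$ and nodes $s,t$.\\
Question: & Does some $s$--$t$ trail in $G$ spell a word of $L$?
\end{tabular}}}
\end{center}

This problem is in NP. In the two-way problem $\trtq(L')$, the input is directed. An $a$-labeled edge reads $a$ when traversed forward and $\hat a$ when traversed backward, and each edge may be traversed once in total. Let $L^\pm$ arise from $L$ by substituting $a+\hat a$ for each letter $a$. Then $\trtq(L^\pm)$ and $\urtq(L)$ reduce to each other by forgetting or choosing directions. We can therefore work with $\urtq$ throughout.

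Besides Menger's theorem, Kleene's recursion theorem, and dynamic programming on tree decompositions, we use the following results.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}[(1)]
\item One can decide in polynomial time whether two given pairs of nodes in an undirected graph can be joined by edge-disjoint paths~\cite{RS95}.
\item Satisfiability is NP-complete for CNF formulas whose variable--clause incidence graph is planar and has maximum degree three~\cite{MP93}.
\item A planar graph of maximum degree at most four can be drawn in polynomial time on a square grid of polynomial size, with nodes at grid points and edges along internally disjoint grid paths~\cite{Val81,TT89}.
\end{enumerate}
\end{fact}

\section{The Languages}\label{sec:lang}

A \emph{signal machine} is a deterministic Turing machine $M$ with a single one-way infinite tape that runs forever on the empty input, together with a partition of its states into \emph{open} and \emph{closed} ones. It is open (closed) \emph{at time $\tau$} if its state after $\tau$ steps is open (closed). We fix such a machine for this section and the next.

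\subsection{Warm-Up: Names}

A \emph{name} of length $N\ge2$ consists of a counter $c\in[N]$, a nonempty set $K\subseteq[N]$ called the clock, and a configuration of $M$ on $N$ cells. We write it as a word of length $N$ over a three-track alphabet $\Omega$, marking $c$ on the first track and $K$ on the second.

We define a length-preserving partial function $F$ on names. It is undefined if $c=N$. Otherwise it increments $c$ and does the following.
\begin{itemize}
\item If $|K|\ge2$, it deletes the second, fourth, \dots\ element of $K$ and performs one step of $M$. It is undefined if the head leaves the $N$ cells.
\item If $|K|=1$ and the state is open, it resets $K$ to $[N]$ and the configuration to the initial one. If $|K|=1$ and the state is closed, it is undefined.
\end{itemize}
The \emph{height} of a name $\sigma$ is the largest $j$ for which $F^j(\sigma)$ is defined.

\begin{lem}\label{lem:height}
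Let $N\ge 2$ and $\tau=\lceil\log_2N\rceil$. All names of length $N$ have height less than $N$. If $M$ is closed at time $\tau$, they have height at most $2\tau+1$. If $M$ is open at time $\tau$, one of them has height $N-1$.
\end{lem}
\begin{proof}
The counter gives the first claim. The clock becomes a singleton after at most $\tau$ steps, and after exactly $\tau$ steps if it starts as $[N]$. Thus a reset occurs within $\tau+1$ steps, unless $F$ becomes undefined. Exactly $\tau$ steps after a reset, the clock is a singleton and the third track holds the configuration of $M$ at time $\tau$. The head has not left the tape, since $\tau+1\le N$. If the state is closed, the iteration ends here. If it is open, the name with $c=1$, $K=[N]$, and the initial configuration survives until $c=N$.
\end{proof}

A \emph{tile} is a triple $(\omega,\omega',p)$ with $\omega,\omega'\in\Omega$ and a \emph{flag} $p\in\{\text{first},\text{middle},\text{last}\}$. A \emph{row} is a word of tiles in which the first components spell a name $\sigma$, the second components spell $F(\sigma)$, and the flags mark the first and the last position. We call $\sigma$ the \emph{lower} and $F(\sigma)$ the \emph{upper name} of the row. A finite automaton can check all these conditions, so the rows form a regular language.

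\subsection{Lanes and Main Words}

A \emph{connector} is a tuple $\gamma=(\xi,\eta,i,j)\in\{-1,1\}^2\times[3]^2$, and $\eta$ is its \emph{slope}. There are two \emph{lanes} $A$ and $D$, and two further lanes $B_\gamma$ and $C_\gamma$ for each connector. We number the lanes $1,\dots,\ell$ so that $A$ comes first, then all $C_\gamma$, then all $B_\gamma$, and finally $D$. The lanes $A$ and $C_\gamma$ are \emph{early}, and the lanes $B_\gamma$ and $D$ are \emph{late}.

The lanes $A$ and $D$ have the \emph{options} $1,2,3$, and the other lanes have the options $1,2$. Each connector $\gamma=(\xi,\eta,i,j)$ defines three pairs of lanes, called \emph{kinds}. In each of its two lanes, a kind is \emph{carried} by exactly one option:
\begin{center}
\begin{tabular}{c|cc}
kind & option of the left lane & option of the right lane\\\hline
$AB_\gamma$ & $i$ & $1$\\
$B_\gamma C_\gamma$ & $2$ & $1$\\
$C_\gamma D$ & $2$ & $j$
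\end{tabular}
\end{center}
The \emph{lower lane} of such a kind is the left one if $\eta=1$ and the right one if $\eta=-1$. Every kind joins an early and a late lane. Viewed as edges on the set of lanes, the kinds form a simple graph without cycles of length four.

The alphabet $\Sigma$ is the edge set of a loopless directed multigraph $\T$, whose nodes we call \emph{types}. These are the \emph{terminal} types $\z_0,\dots,\z_\ell$, an \emph{opening} type $\op(\lambda,\pi)$ and a \emph{closing} type $\cl(\lambda,\pi)$ for each lane $\lambda$ and tile $\pi$, and \emph{link} types $\tin(\kappa),\tout(\kappa)$ for each kind $\kappa$. There are three sorts of letters.
\begin{itemize}
\item For each kind $\kappa$, symbol $\omega\in\Omega$, and flag $p$, a \emph{link letter} $(\kappa,\omega,p)$ leads from $\tin(\kappa)$ to $\tout(\kappa)$. It belongs to both lanes of $\kappa$, and to the options that carry $\kappa$.
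\item Let an option of $\lambda$ carry the kinds $\kappa_1,\dots,\kappa_r$, in some fixed order. Its \emph{private letters} lead from each $\op(\lambda,\pi)$ to $\tin(\kappa_1)$, from $\tout(\kappa_h)$ to $\tin(\kappa_{h+1})$ for $h<r$, and from $\tout(\kappa_r)$ to each $\cl(\lambda,\pi)$.
\item The \emph{spine letters} of $\lambda$ lead from each of $\z_{\lambda-1}$ and the $\cl(\lambda,\pi)$ to each of $\z_\lambda$ and the $\op(\lambda,\pi')$. A spine letter from $\cl(\lambda,\pi)$ to $\op(\lambda,\pi')$ is \emph{inner} if $\pi$ is not flagged last and $\pi'$ is not flagged first.
\end{itemize}
Let $\Sigma_\lambda$ be the set of letters of lane $\lambda$. Only link letters belong to two lanes.

A word is \emph{proper} if it is a walk from $\z_0$ to $\z_\ell$ in $\T$ when directions are ignored. This walk is then unique, and we identify the word with it. We write $\bar a$ for a backward traversal of $a$.

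A \emph{branch} of $\lambda$ is a directed walk from an opening to a closing type over private and link letters of $\lambda$. It stays within one option and has the form
\[
\op(\lambda,\pi)\to\tin(\kappa_1)\to\tout(\kappa_1)\to\cdots\to\tin(\kappa_r)\to\tout(\kappa_r)\to\cl(\lambda,\pi').
\]
It is a \emph{$\pi$-branch}, for $\pi=(\omega,\omega',p)$, if $\pi'=\pi$ and its link letter of each kind $\kappa$ is $(\kappa,\omega',p)$ if $\lambda$ is the lower lane of $\kappa$, and $(\kappa,\omega,p)$ otherwise.

\begin{defi}
A \emph{window} with row $\pi_1\cdots\pi_N$ consists of a $\pi_1$-branch, \dots, a $\pi_N$-branch, all in the same option of the same lane, joined by spine letters. A \emph{run} of lane $\lambda$ is a directed walk from $\z_{\lambda-1}$ to $\z_\lambda$ that consists of zero or more windows of $\lambda$, joined to each other and to the two terminal types by spine letters. A \emph{main word} is a concatenation of runs of the lanes $1,\dots,\ell$.
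\end{defi}

A \emph{typing} of an instance $(G,s,t)$ gives each node a type, so that $s$ has type $\z_0$, $t$ has type $\z_\ell$, and each $a$-labeled edge joins nodes whose types are the two ends of $a$. We direct the edges of a typed graph as in $\T$, and we transfer the terminology of $\T$ to its nodes, edges, and walks.

\subsection{Errors}

A \emph{fork} is a walk in $\T$ made of two directed walks, its \emph{arms}. Either they have the same last type and the second is traversed backward (the fork \emph{converges}), or they have the same first type and the first is traversed backward (the fork \emph{diverges}). Moreover, one of the following must hold.
\begin{description}
\item[Short fork.] The arms are single letters of one lane. Both are spine letters, or both belong to the same option.
\item[Long fork.] The arms lie in one lane. In the converging case each is a spine letter followed by a branch. In the diverging case each is a branch followed by a spine letter.
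\item[Zipper fork.] There is one arm in each of the two lanes of a kind $\kappa$. Each arm contains exactly one spine letter, which is inner. In the diverging case the arms start at $\tout(\kappa)$ and end with a link letter of kind $\kappa$. In the converging case they start with such a letter and end at $\tin(\kappa)$.
\end{description}
There are finitely many forks, and the reverse of a fork is a fork.

A \emph{jump} for $\gamma=(\xi,\eta,i,j)$ is a walk $\bar p_1p_2fq_1\bar q_2$ with the following letters. The letters $p_1,p_2$ leave an opening type of $B_\gamma$ in options $1$ and $2$. The letters $q_1,q_2$ enter a closing type of $C_\gamma$ in options $1$ and $2$. The link letter $f$ has kind $B_\gamma C_\gamma$, and its flag is first if $\xi=-1$ and last if $\xi=1$. A jump leads from $\tin(AB_\gamma)$ to $\tout(C_\gamma D)$ and uses no letter of $A$ or $D$. A \emph{zigzag} is a proper word of the form
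\[
\Sigma_A^*\;J_1\;\Sigma_D^*\;\bar J_2\;\Sigma_A^*\;J_3\;\Sigma_D^*,
\]
where $J_1,J_2,J_3$ are jumps for connectors of the same slope and $\bar J_2$ is the reverse of $J_2$. The letters from $\Sigma_A$ and $\Sigma_D$ may be traversed in either direction.

\begin{defi}
An \emph{error} is an improper word, a proper word that contains a fork, or a zigzag. The language $L_M$ consists of all errors and all main words.
\end{defi}

The language $L_M$ is regular, and an automaton for it can be computed from $M$.

\section{The Two Extremes}\label{sec:switch}

We now show that the eventual behavior of $M$ governs the complexity of its language.

\begin{thm}\label{thm:switch}\leavevmode
\begin{enumerate}[(1)]
\item If $M$ is open at all but finitely many times, then $\urtq(L_M)$ is NP-complete.
\item If $M$ is closed at all but finitely many times, then $\urtq(L_M)\in\Ptime$.
\end{enumerate}
\end{thm}

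\subsection{Machines That Stay Open}

A \emph{grid instance} has finitely many points $(x,y)\in\mathbb Z\times\{0,\dots,k\}$ with $x+y$ even, where $k$ is given in unary. Each point has a nonempty set of options from $[3]$. For each pair of diagonal neighbors there is at most one constraint, which forbids one pair of their options. The task is to choose an option for every point without violating a constraint.

This problem is NP-hard. Draw a formula from Fact~\ref{fact}(2) as in Fact~\ref{fact}(3) and rotate the grid by $45$ degrees. The options of a variable are its truth values, those of a clause are its literals, and all other used points have the options $1,2$. Along the route of a literal from its variable to its clause, forbid first the pair (value that falsifies the literal, $1$), then the pairs $(2,1)$, and finally the pair ($2$, the literal). If the route has no inner point, forbid the falsifying value together with the literal.

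\begin{proof}[Proof of Theorem~\ref{thm:switch}(1)]
We reduce from grid instances. Choose $N\ge3k+2$ with $N=O(k+1)$ such that $M$ is open at time $\lceil\log_2N\rceil$. Lemma~\ref{lem:height} gives rows $r_0,\dots,r_{3k}$ of length $N$ in which the upper name of $r_h$ is the lower name of $r_{h+1}$. They can be computed in polynomial time.

Given a lane, a row, and a set of options, a \emph{bead} is the union of one window for each option. These windows share their spine edges and their opening and closing nodes, and nothing else. For each point $(x,y)$ we create a bead with row $r_{3y}$ and with the options of the point. It goes into lane $A$ if $y$ is even and into lane $D$ otherwise.

Consider a constraint that forbids option $i$ at $(x,y)$ together with option $j$ at $(x+\xi,y+\eta)$, where $y$ is even. Let $\gamma=(\xi,\eta,i,j)$. We create a bead with row $r_{3y+\eta}$ in $B_\gamma$ and a bead with row $r_{3y+2\eta}$ in $C_\gamma$, each with both options. The constraint now involves four beads. For each of the kinds $AB_\gamma$, $B_\gamma C_\gamma$, $C_\gamma D$, we identify the link edges of this kind in the two beads concerned, position by position. Their labels agree by the choice of rows.

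Finally, we add one node of each terminal type and chain the beads of each lane between its terminals by spine edges. In $A$ we use the lexicographic order of $(y,x)$, in $D$ its reverse, and in the other lanes any order. The resulting graph is typed.

A walk that spells a main word chooses one option in each bead. It is a trail if and only if it never chooses two options with identified edges. The two beads of a constraint can avoid this if and only if $i$ and $j$ are not both chosen. So a trail spells a main word if and only if the grid instance is solvable. It remains to show that no $s$--$t$ trail spells an error. All of them are proper.

Two distinct edges of one lane with a common head or a common tail are private edges of different options. This excludes short forks. The two branches of a long fork have the same opening and closing nodes, so its two spine edges coincide. The arms of a zipper fork meet in a node that lies in two beads. They stay in these beads because their spine letters are inner. Their other ends are therefore the same identified edge. Hence no trail spells a fork.

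Fix a slope $\eta$. There is exactly one jump for each constraint of this slope. It lies at the first position of its beads if $\xi=-1$ and at the last if $\xi=1$. Order these constraints lexicographically by $(y,x,\xi)$. The $A$-ends of their jumps appear along $A$ in this order. The $D$-ends appear along $D$ in the reverse order. To see this when two of them lie in one bead, note that they then come from $(y,x,1)$ and $(y,x+2,-1)$, and that the former is at the last position and the latter at the first. In both lanes, any two of these ends are separated by a spine edge, and every spine edge is a bridge of its lane.

Suppose that a trail spells a zigzag, and let $a_h,d_h$ be the ends of $J_h$. Its first part uses every spine edge of $A$ before $a_1$. Its second part in $A$ joins $a_2$ to $a_3$ without these edges, so $a_1$ precedes $a_3$. Symmetrically, $d_1$ precedes $d_3$. This contradicts the two orders being opposite.
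\end{proof}

\subsection{Detecting Errors}

We turn to the upper bound, where the input is arbitrary.

\begin{lem}\label{lem:errors}
One can decide in polynomial time whether some $s$--$t$ trail spells an error. If none does, one can compute a typing of the subgraph formed by the $s$--$t$ trails.
\end{lem}
\begin{proof}
The empty word is improper, so assume $s\ne t$, and assume that an $s$--$t$ path exists. Delete everything that lies on no $s$--$t$ trail. Then $G+st$ is $2$-edge-connected. We claim that $G$ has a typing if and only if all $s$--$t$ trails are proper.

A typing clearly makes them proper. Conversely, start with an $s$--$t$ path $H$, which is proper and hence typed, and add ears until all of $G$ is reached. When an ear $R$ is added, $H+R+st$ is $2$-edge-connected, so any two of its edges lie on a closed trail. Hence some $s$--$t$ trail in $H+R$ runs through $R$. This trail is proper. Its walk in $\T$ is determined by its labels and either one of its ends, so it agrees with the typing of $H$ both before and after $R$. It therefore extends the typing to $R$. This proves the claim. A typing can be found or refuted by propagating types from $s$.

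Now let $G$ be typed. For forks, enumerate the trails $S$ that spell one, and test by a flow computation whether the two ends of $S$ can be joined to $s$ and $t$ by edge-disjoint paths that avoid the edges of $S$. For zigzags, enumerate the triples of edge-disjoint jumps of equal slope. The sets $\Sigma_A$ and $\Sigma_D$ are disjoint from each other and from the letters of jumps. What remains are two independent instances of Fact~\ref{fact}(1).
\end{proof}

\subsection{The Structure of Graphs without Errors}\label{sec:structure}

From now on $G$ is typed and no $s$--$t$ trail spells an error. A trail that spells a main word visits exactly one node of each terminal type. We try all choices of these nodes, which are polynomially many. For each choice we delete the other nodes of terminal type and call the chosen ones \emph{terminals}. A \emph{solution} is an $s$--$t$ trail in the remaining graph that spells a main word. Let $m$ be the terminal between the last early lane and the first late lane.

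We maintain a set $H_1$ of edges of early lanes and a set $H_2$ of edges of late lanes, initially all of them. An \emph{early walk} is a directed $s$--$m$ walk in $H_1$, and a \emph{late walk} is a directed $m$--$t$ walk in $H_2$. Such walks pass through their lanes in order. An edge is \emph{shared} if it lies in $H_1\cap H_2$. Shared edges are link edges.

The arguments in this subsection are invariant under reversing all edges while exchanging $s$ with $t$, early with late, opening with closing, and first with last. Every statement thus has a \emph{mirror image} with the same proof.

We apply the following rules and their mirror images until none applies.
\begin{enumerate}[(R1)]
\item Remove from $H_1$ an edge that lies on no early walk.
\item Remove from $H_1$ an edge from $p$ to $p'$ if all directed $p'$--$m$ walks in $H_1$ visit $p$.
\item Remove from $H_1$ an edge that lies on all late walks.
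\end{enumerate}
This takes polynomial time. If no early walk or no late walk remains, we reject the current choice of terminals.

Every solution remains an early walk followed by a late walk. This is clear for (R1) and (R3). For (R2), it suffices to show that the early part of a solution repeats no node. If it visits $p$ twice, reverse the closed subtrail between two consecutive visits. The new trail passes through the two edges entering $p$ consecutively, and likewise through the two edges leaving $p$. The first pair is a short fork unless $p$ is closing, and the second is one unless $p$ is opening. Either way we have an error.

Our main tool says that a fork must be hidden behind a small cut. An edge \emph{crosses} a node set $U$ if exactly one of its ends is in $U$.

\begin{lem}\label{lem:cut}
Let $S$ be a trail with ends $x,y$ that spells a fork, and let $W$ be a path from $s$ to $x$ that is edge-disjoint from $S$. There is a node set $U$ with $y\in U$ and $t\notin U$ that is crossed by at most one edge outside $S$. If such an edge $e$ exists, then $s\notin U$, $x\in U$, and $W$ enters $U$ through $e$.
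\end{lem}
\begin{proof}
Without the edges of $S$, there are no two edge-disjoint paths that join $x,y$ to $s,t$ in either order, since together with $S$ they would spell an error. By the max-flow min-cut theorem, there is a set $U$ for which the number of crossing edges outside $S$, plus the number of the conditions $x\notin U$, $y\notin U$, $s\in U$, $t\in U$ that hold, is at most one. The path $W$ already contributes one, through $s\in U$, through $x\notin U$, or through a crossing edge. The lemma follows.
\end{proof}

The next two lemmas apply this to diverging and to converging forks in $H_1$.

\begin{lem}\label{lem:diverge}
Let $a,a'\in H_1$ be distinct edges with a common tail and with heads $x,y$ that form a short fork. Then $H_1\setminus\{a,a'\}$ does not contain an $s$--$x$ path (ignoring directions) and a directed $y$--$m$ path that are edge-disjoint.
\end{lem}
\begin{proof}
Suppose it does. Apply Lemma~\ref{lem:cut} with the first path as $W$. No edge of the second path crosses $U$, so $m\in U$, and every late walk has to leave $U$. The edge $a'$ is not directed out of $U$. If $e$ exists, then $x\in U$, and $a$ is not directed out of $U$ either. So at most one edge is directed out of $U$, namely $a$ or $e$. This edge is in $H_1$ and lies on all late walks, contrary to (R3).
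\end{proof}

\begin{lem}\label{lem:converge}
Let $S$ be a trail in $H_1$ that spells a converging fork, with arms from $x$ and $y$ to a node $v$. Let $W$ be a directed $s$--$x$ path in $H_1$ that is edge-disjoint from $S$, and take $U$ and $e$ from Lemma~\ref{lem:cut}.
\begin{enumerate}[(1)]
\item If $S$ is short, then $v\notin U$, and no edge other than $e$ is directed into $U$.
\item If $S$ is long and its branches have different options, then $m\notin U$, and late walks can enter $U$ only through $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $W$ is directed, $e$ is directed into $U$ if it exists. So only edges of $S$ can be directed out of $U$.

(1) There is a directed walk from $v$ to $t\notin U$. If $v$ were in $U$, no edge of $S$ would be directed out of $U$, which is impossible. So $v\notin U$, and neither edge of $S$ is directed into $U$.

(2) Each kind is carried by only one option of the lane of $S$. Hence each late lane has at most one edge in $S$. If a late lane had its first terminal in $U$ and its second outside, this edge would lie on all late walks, contrary to (R3). Going backward from $t$, we see that all terminals of late lanes, including $m$, lie outside $U$. A late walk that enters $U$ must therefore leave it within the same lane, through the unique edge of this lane in $S$. That edge is directed out of $U$, so the walk entered through $e$.
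\end{proof}

We will repeatedly use the following remark. Two distinct edges of $H_1$ with the same head $v$ form a short fork, unless $v$ is closing and they belong to different options. In the latter case we can follow two directed walks through them back to their last spine edges, and obtain the arms of a long fork.

\begin{lem}\label{lem:acyclic}
Neither $H_1$ nor $H_2$ has a directed cycle.
\end{lem}
\begin{proof}
Suppose that $H_1$ has a strongly connected component with a cycle. Let $R$ be a directed path in $H_1$ from $s$ to this component that meets it only in its last node $v$. No edge of $R$ is reachable from $v$ in $H_1$. Let $Z$ be a directed cycle through $v$ in $H_1$. The remark gives a converging fork $S$ with an arm $\alpha\subseteq R$ from $x$ and an arm $\alpha'\subseteq Z$ from $y$. Apply Lemma~\ref{lem:converge}, with $W$ the part of $R$ up to $x$.

The part of $Z$ from $v$ to $y$ has no edge in $S$ or $W$, so it lies in $U$. In particular $v\in U$. Hence the fork is long and $m\notin U$.

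Call a node $p$ of $Z$ an \emph{exit} if $H_1$ has a directed $p$--$m$ path that meets $Z$ only in $p$. Such a path has no edge in $R$ or $Z$, so $p\notin U$. Every exit is thus an inner node of $\alpha'$. There is an exit $p$, and by (R2) the successor of $p$ on $Z$ reaches $m$ without visiting $p$. So there are at least two exits. Only one inner node of $\alpha'$ is opening, so some exit $p$ is a link node.

The edges by which $Z$ and the exit path leave $p$ form a short fork. The head of the first is reached from $s$ by following $R$ and then going backward along $\alpha'$. The head of the second reaches $m$ along the exit path. This contradicts Lemma~\ref{lem:diverge}. The claim for $H_2$ is the mirror image.
\end{proof}

Early and late walks are therefore paths. We show next that all alternatives to a shared edge rejoin it at the end of its branch.

\begin{lem}\label{lem:close}
Let $f$ be a shared edge, $P$ an early path through $f$, and $P'$ an early path that avoids $f$. Let $v$ be the first node of $P$ after $f$ that lies on $P'$, where the head of $f$ counts as after $f$. Then $v$ is the closing node of the branch of $P$ that contains $f$, and $P'$ enters $v$ in another option.
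\end{lem}
\begin{proof}
Call a shared edge \emph{bad} if the statement fails for some pair of paths. Choose a bad edge $f$ that is first in a topological order of $H_2$, with paths $P,P'$ and node $v$. The two paths enter $v$ through distinct edges. Either these form a short fork, or $v$ is the closing node of a later branch of $P$ and we obtain a long fork with different options. In both cases, let $\alpha\subseteq P'$ be the arm from $x$ and $\alpha'\subseteq P$ the arm from $y$. The arm $\alpha'$ either equals $f$ or lies after $f$, and it has no edge on $P'$. Apply Lemma~\ref{lem:converge}, with $W$ the part of $P'$ up to $x$.

The part of $P$ from the tail of $f$ to $y$ has no edge on $P'$ or $\alpha'$. So the tail of $f$ is in $U$. Moreover $m\notin U$. In the short case this holds because $v\notin U$ and $P'$ cannot use $e$ after $v$. A late path $Q$ through $f$ therefore enters $U$ through $e$ before it reaches $f$. So $e$ exists, is shared, and precedes $f$ in the topological order. We obtain a contradiction by showing that $e$ is bad. By (R3) and its mirror image, some late path $Q''$ and some early path $P''$ avoid $e$.

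\emph{The fork is short.} Then $e$ is the only edge directed into $U$. So $P''$ and $Q''$ miss $U$, while $P$ and $Q$ both use $e$ and stay in $U$ until they reach $f$. Since $Q''$ misses $U$, the path $Q$ passes no terminal between $e$ and $f$, and the two edges belong to the same late lane. A branch of $P$ has at most one edge from each late lane, so $e$ and $f$ are in different branches of $P$. The closing node of the branch of $e$ is thus in $U$ and not on $P''$. Hence $e$ is bad.

\emph{The fork is long.} Let $c$ be the closing node of the branch of $P'$ that contains $e$. Since $x$ is the tail of a spine edge, $c$ lies on $W$ after $e$, so $c\in U$. It suffices to find an early path that avoids $e$ and $c$. If $P''$ has no edge in $S$, then it misses $U$ and we are done. Otherwise follow $P''$ to the tail of its first edge in $S$. This part misses $U$, so it does not end in $x$. Continue along the arm to $v$, and then along $P'$. The added nodes either are not on $P'$ or come after $x$ on $P'$. The resulting path avoids $e$ and $c$, so $e$ is bad.
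\end{proof}

A \emph{cut node} of $H_1$ is a node that lies on all early paths. The terminals of early lanes are cut nodes. The cut nodes divide each early path into \emph{segments}. Each segment lies in one lane, and segments with the same ends can be exchanged between paths.

\begin{lem}\label{lem:pin}
Let $f$ be a shared edge.
\begin{enumerate}[(1)]
\item On all early paths through $f$, the branch of $f$ ends in the same node $c(f)$, and $c(f)$ is a cut node. In particular, $f$ lies in the last branch of its segment.
\item If $f'$ is a shared edge of the same kind with $c(f')=c(f)$, then $f'=f$.
\item On any early path through $f$, the segment of $f$ can be replaced by a segment that contains no shared edge of the kind of $f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P'$ be an early path that avoids $f$. Suppose that two branches through $f$ end in distinct nodes $v_1,v_2$. By Lemma~\ref{lem:close}, both nodes lie on $P'$, say $v_1$ before $v_2$, and the branches do not meet $P'$ between $f$ and their ends. Their last common node is a link node, so the edges by which they leave it form a short fork. The head of the first edge is reached from $s$ along $P'$ to $v_1$ and then backward along the first branch. The head of the second reaches $m$ along the second branch and then along $P'$. This contradicts Lemma~\ref{lem:diverge}. So $c(f)$ is well defined. It lies on all paths through $f$ and, by Lemma~\ref{lem:close}, on all others.

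(2) If $f'\ne f$, a path through $f'$ avoids $f$ and enters $c(f)$ in the option of $f$. This contradicts Lemma~\ref{lem:close}.

(3) Take the corresponding segment of $P'$ and apply (1) and (2).
\end{proof}

We call the replacement in (3) \emph{rerouting at $f$}. By the mirror image, on a late path each shared edge lies in the \emph{first} branch of its segment, and the opening node of this branch is a cut node of $H_2$.

An early or late path is \emph{valid} if it spells a concatenation of runs. The next lemma is what forces competing windows to have consecutive names.

\begin{lem}\label{lem:zip}
Let a valid early path $P$ and a valid late path $Q$ have a common edge $f$ of kind $\kappa$. Then the two windows that contain $f$ have the same sequence of edges of kind $\kappa$.
\end{lem}
\begin{proof}
By induction and symmetry, it suffices to show the following. If $f$ is not flagged last, then the next edges $f_1$ on $P$ and $f_2$ on $Q$ of kind $\kappa$ coincide. Suppose that $f_1\neq f_2$. We first derive a contradiction under the assumption
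\begin{equation}\tag{$*$}
\text{$f_1$ is shared, or $f_2$ does not occur on $P$ after $f_1$.}
\end{equation}

Let $\lambda$ be the early and $\mu$ the late lane of $\kappa$. Let $\alpha_1\subseteq P$ and $\alpha_2\subseteq Q$ lead from the head of $f$ to the head $x$ of $f_1$ and to the head $y$ of $f_2$, respectively. These arms are edge-disjoint, because the only letters common to $\lambda$ and $\mu$ are those of kind $\kappa$. They form a trail $S$ that spells a zipper fork. Each early lane has at most one edge in $\alpha_2$, and each late lane has at most one edge in $\alpha_1$. We call $f\alpha_1$ and $f\alpha_2$ the \emph{protected parts} of $P$ and $Q$. We will modify the paths outside these parts and no longer need them to be valid.

Reroute $P$ at every edge of $\alpha_2$ that it contains. In lanes other than $\lambda$, this does not affect the protected part. In $\lambda$ the only candidate is $f_2$. If it occurs before $f$, its segment ends before the branch of $f$. If it occurs after $f_1$, then $f_1$ is shared by $(*)$, and the cut node $c(f_1)$ lies between the two edges. So the protected part is preserved.

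Likewise, reroute $Q$ at every edge of $\alpha_1$ that it contains. In $\mu$ the only candidate is $f_1$. If it occurs after $f_2$, its segment begins after the branch of $f_2$. If it occurs before $f$, its segment ends no later than the opening node of the branch of $f$, which is a cut node. Again the protected part is preserved.

Now $P$ avoids $\alpha_2$ and $Q$ avoids $\alpha_1$. Let $W_1$ be the walk that follows $P$ from $x$ to $m$, then $Q$ to the tail of $f$, and then $P$ backward to $s$. Let $W_2$ be the part of $Q$ from $y$ to $t$. Both avoid $S$. Apply Lemma~\ref{lem:cut} to a path inside $W_1$. Since $W_2$ leaves $U$, the edge $e$ exists, and every walk from $\{x,y\}$ to $\{s,t\}$ that avoids $S$ uses $e$. As $e$ lies on $Q$ after $y$, it can lie on $W_1$ only as an edge of $P$. So $e$ is shared. Let $\lambda'$ be its early and $\mu'$ its late lane.

We claim that $\lambda'\ne\lambda$ and that $\lambda,\mu'$ form a kind. If $e$ is in the branch of $f_2$, then $\mu'=\mu$ and the kind of $e$ is not $\kappa$, so the claim holds. Otherwise, rerouting $Q$ at $e$ preserves $Q$ up to $y$. The new walk $W_2$ avoids $e$, so its new segment contains an edge of $\alpha_1$. This is a shared edge with lanes $\lambda,\mu'$, and its kind differs from that of $e$. The claim follows.

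Undo this last change and reroute $P$ at $e$ instead. This takes place in $\lambda'\neq\lambda$ and preserves the protected part. The new walk $W_1$ avoids $e$, so its new segment contains an edge of $\alpha_2$. This edge has lanes $\lambda',\mu$, and its kind differs from that of $e$, so $\mu\ne\mu'$. But then $\lambda,\mu,\lambda',\mu'$ is a four-cycle of kinds, which does not exist.

It remains to treat the case that $(*)$ fails. Then $f_2$ is a common edge of the original valid paths $P$ and $Q$, and it is not flagged first. Its predecessor of kind $\kappa$ on $Q$ is $f$, which is shared. The mirror image of what we just proved therefore applies to $f_2$. It shows that the predecessor on $P$ is $f$ as well. This is impossible, since $f_1$ lies between $f$ and $f_2$ on $P$.
\end{proof}

\subsection{Machines That Stay Closed}

We continue with the sets $H_1,H_2$ and extract a constraint problem from them. If there is no valid early path or no valid late path, we reject the current choice of terminals. A \emph{conflict edge} is an edge that lies on a valid early path and on a valid late path. Conflict edges can be found by reachability in the product with an automaton for the runs.

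A \emph{gate} of $H_1$ is a cut node that is a terminal or a closing node whose tile is flagged last. A \emph{block} is the part of $H_1$ between two consecutive gates, and a \emph{piece} of a block is the part of a valid early path that lies in it. No window continues beyond a gate. So the valid early paths are exactly the concatenations of one piece from each block. Gates, blocks, and pieces of $H_2$ are defined by the mirror image.

\begin{lem}\label{lem:blocks}
In each block $X$, all windows of pieces that contain a conflict edge have the same row, which we call the \emph{row of $X$}. For each kind $\kappa$, the conflict edges of kind $\kappa$ in $X$, if there are any, have the following properties.
\begin{enumerate}[(1)]
\item There is exactly one for each position of the row, and every piece uses all or none of them.
\item They are also all the conflict edges of kind $\kappa$ in a single block of the other lane of $\kappa$.
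\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be a block of $H_1$, and consider a window of a piece that contains a conflict edge of kind $\kappa$. By Lemma~\ref{lem:zip}, all its edges of kind $\kappa$ are conflict edges. By Lemma~\ref{lem:pin}, all its closing nodes are cut nodes. The last of them is a gate, so it is the end of $X$. The closing nodes of the window are thus obtained as follows: start at the end of $X$ and go backward through the closing cut nodes until the first one whose tile is flagged first. This description does not depend on the window. The types of these nodes spell the row.

Item (1) now follows from Lemma~\ref{lem:pin}(2). By Lemma~\ref{lem:zip}, the edges in question all lie in one window of a valid late path. Item (2) follows from the mirror image of what we have shown.
\end{proof}

We call such a set of edges a \emph{link} between two blocks. Its labels spell both the upper name of the block in the lower lane and the lower name of the other block. Define the \emph{height} of a linked block as the height of its lower name. Then the height drops by exactly one from the lower lane of a link to the other.

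We obtain a constraint problem with one variable for each block. Its possible values are the sets of links that a piece of the block can use. A block has at most one link of each kind, so the domains have constant size, and they can be computed by reachability. Each link contributes the constraint that it is not used by both of its blocks. This problem is satisfiable if and only if there is a solution. Its constraint graph is the \emph{link graph}, whose nodes are the blocks and whose edges are the links.

Let $n$ be the size of $G$, and let $k(n)$ be the largest height of a name of length at most $n$.

\begin{lem}\label{lem:width}
A tree decomposition of the link graph of width $O(k(n)+1)$ can be computed in polynomial time.
\end{lem}
\begin{proof}
A \emph{chord} $(X,Y)$ is a path of three links from a block $X$ of $A$, through blocks of some $B_\gamma$ and $C_\gamma$, to a block $Y$ of $D$. Its slope is that of $\gamma$. The blocks of $B_\gamma$ and $C_\gamma$ have degree at most two. Up to subdivisions and pendant or isolated paths, the link graph is therefore the multigraph of chords. It suffices to decompose the latter.

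Every chord contains a jump. Indeed, take the three link edges at the first position if $\xi=-1$, and at the last position if $\xi=1$. The branches through the first two have a common opening node in $B_\gamma$, and the branches through the last two have a common closing node in $C_\gamma$. The four private edges at these nodes and the middle link edge form a jump from a node in $X$ to a node in $Y$. Jumps of distinct chords are edge-disjoint.

Order the blocks of $A$ and of $D$ along their lanes. Consider three chords $(X_h,Y_h)$ of equal slope with six distinct ends. We cannot have
\begin{equation}\label{eq:zigzag}
X_1<X_2,X_3\qquad\text{and}\qquad Y_1,Y_2<Y_3.
\end{equation}
Otherwise, lane $A$ would contain a path from $s$ to the first jump, and a path between the other two jumps that lies beyond $X_1$. Lane $D$ would contain a path from the third jump to $t$, and a path between the other two that lies before $Y_3$. Together with the jumps, these paths would form a trail that spells a zigzag.

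Say that two chords $(X,Y)$ and $(X',Y')$ of equal slope \emph{cross} if $X<X'$ and $Y<Y'$. For each slope that occurs, choose a chord $(X^*,Y^*)$ of this slope with $X^*$ maximal, and delete $X^*$ and $Y^*$. No two remaining chords cross. For if $(X,Y)$ and $(X',Y')$ did, we would get \eqref{eq:zigzag} by taking $(X^*,Y^*)$ as the second chord if $Y^*<Y'$, and as the third if $Y^*>Y'$. The at most four deleted blocks will be added to every bag.

Consider a connected component of the remaining chord graph, and group its blocks into layers by height. A chord of slope $\eta$ changes the height by $-3\eta$ from its end in $A$ to its end in $D$. So there are at most $k(n)+1$ layers, they alternate between $A$ and $D$, and chords only join consecutive layers. All chords between two given layers have the same slope. Order the layers from $A$ along the lane and those from $D$ against it. This gives a layered drawing without crossings.

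We finish with the usual sweep (cf.~\cite{FLW03,BDDEW19}). Let the current bag consist of the first remaining block in each nonempty layer. Some block in the bag has all its remaining neighbors in the bag. Otherwise, each block of the bag would have a remaining neighbor outside the bag in an adjacent layer. Following these choices from layer to layer, we would find two adjacent layers that point to each other, and the two chords would cross. Remove such a block and repeat. The bags form a path decomposition with at most $k(n)+1$ blocks per bag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}(2)]
Accept if Lemma~\ref{lem:errors} finds an error. Otherwise, for each choice of terminals, apply the rules (R1)--(R3) and their mirror images, and build the constraint problem. Solve it by dynamic programming on the decomposition from Lemma~\ref{lem:width}, and accept if it is satisfiable for some choice. This decides $\urtq(L_M)$ in time $2^{O(k(n))}n^{O(1)}$.

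If $M$ is closed at all times from $\tau_0$ on, then Lemma~\ref{lem:height} gives
\[
k(n)\le\max\{2^{\tau_0},\,2\lceil\log_2n\rceil+1\}.
\]
The running time is then polynomial.
\end{proof}

\section{Intermediate Queries}\label{sec:diag}

We now let the machine diagonalize against its own language, in the manner of Ladner~\cite{Lad75}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider programs that run forever and occasionally emit one of the signals ``open'' and ``closed''. Such a program can be compiled effectively into a signal machine whose state records the most recent signal. By the recursion theorem, we may write a program that has access to its own code. It can therefore compute its signal machine $M$ and an automaton for $L_M$, and it can decide $\mathcal Q=\urtq(L_M)$ by brute force.

Let $R_0,R_1,\dots$ enumerate the deterministic oracle machines with polynomial clocks, and encode all instances as binary strings. For $j=0,1,2,\dots$, the program performs two steps.
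\begin{enumerate}[(1)]
\item Emit ``open''. Search for an input on which $R_j$ with the empty oracle disagrees with $\mathcal Q$.
\item Emit ``closed''. For each $i\in[r]$, search for an input on which $R_j$ with oracle $\mathcal Q$ disagrees with $X_i$.
\end{enumerate}

Suppose that a search in step (1) never ends. Then $\mathcal Q\in\Ptime$. But $M$ stays open, so $\mathcal Q$ is NP-complete by Theorem~\ref{thm:switch}(1). This contradicts $\Ptime\ne\NP$.

Suppose that a search in step (2) never ends. Then some $X_i$ reduces to $\mathcal Q$. But $M$ stays closed, so $\mathcal Q\in\Ptime$ by Theorem~\ref{thm:switch}(2). This contradicts $X_i\notin\Ptime$.

Hence all searches succeed, and $L=L_M$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} with $X_1=\mathrm{SAT}$ gives a language $L_1$ whose problem is neither in P nor NP-hard. Given $L_1,\dots,L_j$, apply the theorem to $\mathrm{SAT},\urtq(L_1),\dots,\urtq(L_j)$ to obtain $L_{j+1}$. The resulting problems are pairwise inequivalent. For 2RPQs, take the languages $L_j^\pm$.
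\end{proof}

\section{Conclusions and Lessons Learned}\label{sec:concl}

Unless $\Ptime=\NP$, the trichotomy for regular trail queries has no counterpart for two-way queries or for undirected graphs. We draw three lessons from the proof.
\begin{itemize}
\item Backward navigation lets a query test whether two routes lead to the same edge. Because a trail cannot repeat an edge, this test is enough to compare words of unbounded length, and hence to follow a computation.
\item Tractability need not be witnessed by a bounded width parameter or by a way to shorten walks into trails. When $M$ stays closed, our algorithm runs in polynomial time because a graph must be exponentially large in the number of layers of the constraint problem it encodes.
\item A complete classification has to restrict the queries. Our languages are large and artificial, so they leave room for dichotomies on the syntactic fragments that occur in practice, such as those studied in~\cite{MP22}.
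\end{itemize}

Our proof relies on edge cuts, and we do not claim the analogous result for simple paths. It would be interesting to know whether it holds there too, and to find the largest natural classes of two-way expressions for which a dichotomy under trail semantics survives.

\end{document}
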